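\documentclass[11pt]{article}
\usepackage{times,fullpage}
\usepackage{amsmath,amssymb,amsthm,xspace}
\usepackage{algorithm,algorithmic}

\newtheorem{Thm}{Theorem}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Def}{Definition}
\newcommand{\Alg}{\textup{\textsc{AlgExchange}}\xspace}

\begin{document}

\title{A Short Proof of Proportionality on Descendant Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We revisit cake cutting among $n$ agents placed on a rooted tree of depth $d$, each of whom wants a share worth at least the average share of her ancestors and descendants. Bei, Qiao and Zhang (2017) proved that a discrete algorithm can find such an allocation with at most $n^2\cdot d!$ cuts.

We give a simpler proof of their theorem, using a new algorithm in which each agent trades one piece with each of her descendants. Its correctness follows from a single invariant. It makes at most $nd(d+1)$ cuts, which never exceeds the original bound and replaces the factorial dependence on the depth by a quadratic one.
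\end{abstract}

\section{Introduction}

Cake cutting asks how to share a divisible resource among people who disagree about the value of its parts. The two usual standards of fairness are \emph{envy-freeness}, under which nobody prefers another share to her own, and \emph{proportionality}, under which nobody finds her share below the average. Both compare an agent with the entire population. Abebe, Kleinberg and Parkes~\cite{AKP17} and Bei, Qiao and Zhang~\cite{BQZ17} proposed comparing her only with her neighbors in a graph. Classical proportional protocols do not solve the resulting problem, since a share above the global average can be below the average of a neighborhood.

Bei, Qiao and Zhang solved it on \emph{descendant graphs}, in which the neighbors of an agent are her ancestors and descendants in a rooted tree. For $n$ agents and depth $d$, their discrete algorithm finds an allocation that is proportional on the graph with at most $n^2\cdot d!$ cuts~\cite[Theorem~4]{BQZ17}. This is the theorem we reprove. Their other result, a moving-knife procedure for envy-freeness on trees, is independent of it and already has a short proof, and we do not treat it here.

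In their algorithm cake travels only down the tree, so each agent must supply in advance everything that will be passed on below her. The amounts are prescribed by a function of depths and subtree sizes, scaled by $d!$ to make them integers. The proof establishes a summation identity for this function. It then traces the cake coming from each ancestor into four sets, which are estimated separately.

Our algorithm also lets cake travel up the tree. An agent takes one piece from each descendant, recuts what she holds, and lets each descendant choose one piece in return. As nothing is supplied in advance, the function, the identity and the common denominator $d!$ all disappear. There is also no need to trace where a piece came from. The proof maintains only that \emph{a waiting agent values her holding at least as much as the average share of her finished ancestors}. The algorithm uses the same two operations as the original, cutting into equal parts and choosing a favorite part, and it makes at most $nd(d+1)\le n^2\cdot d!$ cuts. The proof relies on no outside result.

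\subsection{Related Work}

The closest work is~\cite{BQZ17}. From it we keep the top-down order, the names of the three phases, and the rule that the cutter retains what her descendants leave. The step in which several agents cut their holdings into equal parts and one chooser takes a part from each comes from Fink's proportional protocol~\cite{Fink64}; see also~\cite{RW98}. There a newcomer takes from the agents who came before her, while our chooser takes from agents who come after her. On a star, our algorithm is the familiar single-cutter extension of cut-and-choose (cf.~\cite{AKP17}). To our knowledge, the two-way exchange and the invariant it preserves are new.

For arbitrary graphs, Bei et al.~\cite{BSW20} achieved proportionality with a singly exponential number of queries, building on the Core protocol of Aziz and Mackenzie~\cite{AM16}. Tucker-Foltz~\cite{TF21} proved an $\Omega(n^2)$ query lower bound for that problem. Ghalme et al.~\cite{GHMR22} gave a discrete envy-free protocol on trees with $n^{O(n)}$ queries.

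An envy-free allocation is proportional on every graph, so general envy-free protocols also apply. After the first bounded one~\cite{AM16}, recent preprints give a protocol with $n^{O(1)}2^n$ queries~\cite{YB26}, an elementary one with $2^{O(n\log n)}$ queries~\cite{Pso26}, a randomized one with polynomially many queries in expectation~\cite{MS26}, and a deterministic one with $O(n^7\log n)$ queries~\cite{Aziz26}. A polynomial bound for descendant graphs thus already follows from~\cite{Aziz26}. That route passes through a much harder problem, however, and none of these stated bounds yields $n^2\cdot d!$ cuts on shallow trees.

\section{The Framework}

We use the model of~\cite{BQZ17}. The cake is $[0,1]$, and a \emph{piece} is a finite, possibly empty, union of intervals. Agent $v$ assigns to a piece $S$ the value $V_v(S)$, the integral over $S$ of her non-negative integrable density. An \emph{allocation} $A$ partitions the whole cake into pieces $A_v$, one per agent. For a set $U$ of agents we write $A(U)=\bigcup_{v\in U}A_v$.

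An agent $v$ can divide any piece $S$ into $m$ parts of equal value to her with at most $m-1$ cuts, because $x\mapsto V_v(S\cap[0,x])$ is continuous. If $V_v(S)=0$, some parts may be empty. Below, ``equal'' always refers to the valuation of the agent who cuts, and all ties are broken arbitrarily.

\subsection{Fairness on Graphs}

Let the agents be the vertices of a simple undirected graph $G$ with edge set $E$. Write $N(u)$ for the set of neighbors of $u$, and put $N[u]=N(u)\cup\{u\}$.

\begin{Def}[\cite{AKP17,BQZ17}]
An allocation $A$ is \emph{proportional on $G$} if every agent $u$ has
$|N(u)|\cdot V_u(A_u)\ge \sum_{v\in N(u)}V_u(A_v)$.
\end{Def}

Adding $V_u(A_u)$ to both sides gives the equivalent condition
\begin{equation}\label{eq:goal}
V_u(A_u)\ \ge\ \frac{V_u(A(N[u]))}{|N[u]|}.
\end{equation}

\section{Proportionality on Descendant Graphs}

Throughout, a vertex does not count as its own ancestor or descendant.

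\begin{Def}[\cite{BQZ17}]
The \emph{descendant graph} of a rooted tree $T$ has the same vertices as $T$, two of them being adjacent exactly when one is an ancestor of the other.
\end{Def}

Let $d(u)$ be the depth of $u$, which is her number of ancestors, and let $d=\max_u d(u)$. Let $D(u)$ be the set of descendants of $u$, and let $T(u)=D(u)\cup\{u\}$. Then $N[u]$ consists of $T(u)$ and the ancestors of $u$, so $|N[u]|=d(u)+1+|D(u)|$.

The algorithm keeps an allocation at all times, and we call the current piece $A_v$ the \emph{holding} of $v$. Each agent has one \emph{turn}, in which she trades with her descendants.

\begin{algorithm}[H]
\caption{\Alg$(G)$}
\begin{algorithmic}[1]
\REQUIRE The descendant graph $G$ of a rooted tree $T$.
\STATE The root holds the whole cake, and every other agent holds the empty piece.
\FOR{each agent $u$, in non-decreasing order of depth}
  \STATE Let $k=d(u)$.
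  \STATE \emph{Collect phase:} each $v\in D(u)$ divides $A_v$ into $k+1$ equal parts, and $u$ takes from $v$ the part that $u$ values most.
  \STATE \emph{Cut phase:} $u$ divides everything she now holds into $|N[u]|$ equal slices.
  \STATE \emph{Distribute phase:} one at a time, in any order, each $v\in D(u)$ takes from $u$ the remaining slice that $v$ values most.
\ENDFOR
\end{algorithmic}
\end{algorithm}

For example, let the root have children $a$ and $b$, and let $a$ have children $x$ and $y$. The root cuts five slices and the other four agents pick one each. Next $x$ and $y$ halve their holdings, and $a$ takes a half from each. She cuts all she holds into four slices, lets $x$ and $y$ pick one each, and keeps two. The turns of the leaves move no cake.

Two properties can be read off the description.

\begin{enumerate}
\item[(P1)] Agent $u$ ends her turn with $|N[u]|-|D(u)|=d(u)+1$ of her slices.
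\item[(P2)] The turn of $u$ moves cake only among the agents of $T(u)$. Since ancestors go first, an agent's holding is therefore final once her turn is over.
\end{enumerate}

\begin{Prop}\label{prop:inv}
At the start of every turn the following holds. If $v$ has not yet had her turn, and $P$ is the set of her ancestors who have had theirs, then
\begin{equation}\label{eq:inv}
V_v(A(P))\ \le\ |P|\cdot V_v(A_v).
\end{equation}
\end{Prop}

\begin{proof}
Initially $P$ is empty and both sides are zero. While $v$ waits, only the turn of an ancestor $u$ of $v$ can affect~\eqref{eq:inv}, by (P2). Just before that turn, $P$ consists of the $k=d(u)$ ancestors of $u$. Let $h=V_v(A_v)$ at that moment, so that $V_v(A(P))\le kh$ by induction.

During the turn $v$ gives up one of $k+1$ equal parts and picks a slice, whose value to her we call $s$. Her new holding is thus worth $\frac{k}{k+1}h+s$. The piece $A(P)$ does not change. Each of the $k+1$ slices that $u$ keeps was available when $v$ chose, so it is worth at most $s$ to $v$. Hence, after the turn,
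\[
V_v(A(P\cup\{u\}))\ \le\ kh+(k+1)s\ =\ (k+1)\,V_v(A_v).\qedhere
\]
\end{proof}

\begin{Thm}
Let $G$ be the descendant graph of a rooted tree with $n$ vertices and depth $d$. Then \Alg$(G)$ allocates the whole cake proportionally on $G$, and it makes at most $nd(d+1)\le n^2\cdot d!$ cuts.
\end{Thm}

\begin{proof}
Fix an agent $u$, put $k=d(u)$, and let $S$ be the piece $A(N[u])$ at the start of her turn. No ancestor of $u$ has a turn from then on, and for any other agent $w$ the set $T(w)$ is either contained in $N[u]$ or disjoint from it. By (P2), we still have $A(N[u])=S$ when the algorithm ends.

At the start of the turn of $u$, Proposition~\ref{prop:inv} bounds her value for the holdings of her $k$ ancestors by $k\,V_u(A_u)$. So at that moment
\[
\frac{V_u(S)}{k+1}\ \le\ V_u(A_u)+\sum_{v\in D(u)}\frac{V_u(A_v)}{k+1}.
\]
She takes the best of $k+1$ parts from each descendant, so after the collect phase her holding is worth at least the right-hand side. By (P1) she keeps a fraction $(k+1)/|N[u]|$ of this value. Her final share is therefore worth at least $V_u(S)/|N[u]|$, which is~\eqref{eq:goal}.

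It remains to count the cuts. The turn of $u$ uses at most $d(u)\,|D(u)|$ cuts in the collect phase and $|N(u)|$ in the cut phase. We have $\sum_u|D(u)|=|E|$ and $\sum_u|N(u)|=2|E|$, and $d(u)\le d-1$ whenever $D(u)$ is non-empty. The total is thus at most $(d+1)|E|$, where $|E|=\sum_u d(u)\le nd$. Finally, $nd(d+1)\le n^2\cdot d!$ because $d+1\le n$ and $d\le d!$.
\end{proof}

Note that the algorithm remains efficient when evaluations are charged as well, as in the Robertson--Webb model~\cite{RW98}. Ask every agent for her value of $[0,1]$, and of $[0,x]$ whenever a cut is made at $x$. These answers determine the values of all parts and slices. They also identify the interval in which the next cut falls, so that one cut query finds it. The algorithm therefore uses $O(n^2d^2)$ queries.

\section{Conclusion}

Letting each agent take from her descendants before she gives to them reduces proportionality on descendant graphs to the single invariant~\eqref{eq:inv}, and lowers the bound on the number of cuts from $n^2\cdot d!$ to $nd(d+1)$. The argument depends on the fact that no cake enters or leaves an agent's closed neighborhood once her turn begins. We do not know whether a comparably short argument exists for arbitrary graphs.

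\end{document}
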